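\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Heis}{\mathbb{H}}
\newcommand{\Frac}{\mathbb{K}}
\newcommand{\norm}[1]{\left\vert #1 \right\vert}
\newcommand{\Norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\rad}{\operatorname{rad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Convergence of Heisenberg Continued Fractions]
{A Short Proof of Convergence for Heisenberg Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lukyanenko and Vandehey
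on continued fractions in the Heisenberg group: the expansion of a point
converges to it at an explicit rate, the expansion is finite exactly for
rational points, and every continued fraction with large digits converges.
All three statements follow from one decreasing sequence of approximation
errors. The proof uses no matrices, recurrences for denominators, or hyperbolic
geometry, and needs only that the forward iterates lie in the open unit ball.
\end{abstract}

\maketitle

\section{Introduction}

The convergents $p_n/q_n$ of the regular continued fraction of a real number
$x$, starting from $p_{-1}/q_{-1}=1/0$, satisfy
\begin{equation}\label{eq:classical}
1=\norm{q_{-1}x-p_{-1}}>\norm{q_0x-p_0}>\norm{q_1x-p_1}>\cdots.
\end{equation}
This chain shows that no later convergent equals $1/0$, that an infinite
expansion converges to $x$, and that the expansion of a rational number stops.
In this paper, we obtain the same chain in the Heisenberg group directly from
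the definitions, and deduce from it the main theorem of Lukyanenko and Vandehey
\cite{LV}.

The Heisenberg group $\Heis$ is $\C\times\R$ with the product, gauge, and
left-invariant distance
\begin{gather*}
(z,t)*(z',t')=(z+z',\,t+t'+2\Im(\overline z z')),\\
\Norm{(z,t)}=(\norm z^4+t^2)^{1/4},\qquad d(h,k)=\Norm{h^{-1}*k}.
\end{gather*}
The role of $x\mapsto-1/x$ is played by the Kor\'anyi inversion of
$\Heis\setminus\{0\}$,
\[
\iota(z,t)=\left(\frac{-z}{\norm z^2+\ii t},\ \frac{-t}{\norm z^4+t^2}\right).
\]
The integer and rational points are $\Heis(\Z)=\Z[\ii]\times\Z$ and
$\Heis(\Q)=\Q(\ii)\times\Q$. We write $B_\rho$ and $\overline B_\rho$ for the
open and closed balls of radius $\rho$ about $0$. We usually omit $*$ and read
words from right to left, so that $\gamma\iota\gamma'h$ means
$\gamma*\iota(\gamma'*h)$.

A \emph{fundamental domain} is a set $K\subset\Heis$ such that each $h\in\Heis$
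lies in $\gamma K$ for exactly one $\gamma\in\Heis(\Z)$. Its radius is
$\rad(K)=\sup_{h\in K}\Norm h$.

\begin{defi}\label{defi:CF}
Given $K$, the \emph{digits} $CF(h)=\{\gamma_i\}$ of $h\in\Heis$ are the integer
points determined by requiring the \emph{forward iterates}
\begin{equation}\label{eq:iterates}
h_0=\gamma_0^{-1}h,\qquad h_i=\gamma_i^{-1}\iota h_{i-1}\quad(i\geq1)
\end{equation}
to lie in $K$. The sequence ends with $\gamma_n$ if $h_n=0$.
\end{defi}

\begin{defi}\label{defi:K}
The \emph{approximants} of a sequence $\{\gamma_i\}_{i\geq0}$ in $\Heis(\Z)$ are
\[
c_n=\gamma_0\iota\gamma_1\cdots\iota\gamma_n.
\]
We say that $c_n$ \emph{exists} if its evaluation never applies $\iota$ to $0$.
The value $\Frac\{\gamma_i\}$ is the last approximant for a finite sequence and
$\lim c_n$ for an infinite one. It is unique whenever it exists.
\end{defi}

\begin{thm}\label{thm:main}
Let $K\subset B_1$ be a fundamental domain.
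\begin{enumerate}
\item Let $\{\gamma_i\}$ be a finite or infinite sequence in $\Heis(\Z)$. If
$\Norm{\gamma_i}>2$ for all $i\geq1$, then $\Frac\{\gamma_i\}$ exists. If
$\Norm{\gamma_i}>5/2$ for all $i\geq1$ and $K\supset B_{1/2}$, then also
$CF(\Frac\{\gamma_i\})=\{\gamma_i\}$ (Theorem \ref{thm:Pringsheim}).
\item The value of a finite continued fraction is rational, and $CF(h)$ is
finite for every rational $h$ (Theorem \ref{thm:rational}).
\item For every $h\in\Heis$, all approximants of $CF(h)$ exist and
$\Frac CF(h)=h$. If $q_n\in\Z[\ii]\setminus\{0\}$ is the denominator of $c_n$
(see \S\ref{sec:lowest}), then
\[
d(h,c_n)=\frac{\Norm{h_0}\cdots\Norm{h_n}}{\norm{q_n}^{1/2}}
\leq\frac{\rad(K)^{n+1}}{\norm{q_n}^{1/2}}\leq\rad(K)^{n+1}
\]
(Theorem \ref{thm:conv}).
\end{enumerate}
\end{thm}

This contains Theorem 1.3 of \cite{LV}, together with its detailed forms,
Theorems 3.7, 3.10, and 3.21 there. Our hypotheses are slightly weaker. In
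\cite{LV} one assumes $\rad(K)<1$, and part (1) is proved for the Dirichlet
domain and digits with $\Norm{\gamma_i}\geq3$ (the threshold is
$2+2^{-1/4}$ in the version quoted in \cite[Proposition 3.3]{BH}).

After a comparison with earlier work (\S\ref{sec:earlier}), we prove two short
lemmas about rational points in \S\ref{sec:heis}. We then prove the three parts
of Theorem \ref{thm:main}, in reverse order, in \S\ref{sec:cf}.

\subsection{Earlier Proofs}\label{sec:earlier}
The main obstacle in part (3) is division by zero. Lukyanenko and Vandehey have
dealt with it in three ways. In \cite{LV}, they use identities among the entries
of a product of matrices in $U(2,1)$ and of its inverse. In
\cite[\S4]{LVergodic}, in a more general setting, they use the structure of
hyperbolic manifolds.

The simplest proof known to us is their third \cite{LVimproper}. They iterate
the identity $d(\iota h,\iota k)=d(h,k)/(\Norm h\Norm k)$ to write $d(h,c_n)$ as
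$\Norm{h_0}\cdots\Norm{h_n}$ times a second product, taken over the tails of
$c_n$. This is valid provided that the tails exist. A separate argument
\cite[\S2.3]{LVimproper} shows that they do, and bounds the second product by
identifying it in terms of a denominator. To allow $\rad(K)=1$, a further lemma
shows that $\Norm{h_i}$ does not tend to $1$. In $\Heis$, that lemma assumes a
finiteness condition on the points where $\overline K$ meets the unit sphere.

We also remove one digit at a time, but we follow the analog $E(h,c)$ of
$\norm{qx-p}$ in place of the distance. It is defined at $c=\infty$, and
inversion changes it by a factor that does not depend on $c$. The second product
therefore never appears, and the product formula holds before anything is known
about existence. Existence and convergence both follow because the points
$\infty,c_0,c_1,\ldots$ have different errors and so are distinct.

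Parts (1) and (2) have separate proofs in \cite{LV}, by a diameter estimate for
cylinder sets and by a descent on denominators modeled on \cite{FFLP}; see
\cite{LVlagrange} for a treatment of finite expansions using horoballs. Here
both are consequences of the argument for (3).

Several ingredients are borrowed. The expression defining $E$ and the product
formula for it occur in the proof of \cite[Theorem 3.21]{LV}, and our Lemma
\ref{lemma:error} expresses the invariance of the Hermitian form used there.
For complex continued fractions, Dani and Nogueira \cite{DN} deduce both
$q_n\neq0$ and termination at rational points from the product formula for
$q_nz-p_n$. They also allow digits that do not come from an algorithm, as we do.
Again over $\C$, Martin \cite{Martin} observes that decreasing errors force
distinct convergents, and Dani and Sahasrabudhe \cite{DS} obtain convergence by
first deducing $\norm{q_n}\to\infty$ from discreteness. Nested images of a disc
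are the classical tool for Pringsheim's theorem; see \cite{Beardon}.

\section{The Heisenberg Group}\label{sec:heis}

\subsection{Siegel Model}
Following \cite{LV}, we give the point $(z,t)$ the coordinates $u=(1+\ii)z$ and
$v=\norm z^2+\ii t$. This identifies $\Heis$ with the set
$\{(u,v)\in\C^2:\norm u^2=2\Re v\}$. Substituting in the definitions gives
\begin{equation}\label{eq:siegel}
\begin{aligned}
(u,v)*(u',v')&=(u+u',\,v+\overline uu'+v'), &\quad (u,v)^{-1}&=(-u,\overline v),\\
\iota(u,v)&=(-u/v,\,1/v), & \Norm{(u,v)}^2&=\norm v.
\end{aligned}
\end{equation}
In particular, $\iota$ is an involution and $\Norm{\iota h}=1/\Norm h$.

Every point $h=(u,v)$ has $\norm u\leq\sqrt2\Norm h$. Hence $\overline B_\rho$
is a compact subset of $\C^2$, and
\[
\Norm{hh'}^2=\norm{v+\overline uu'+v'}\leq(\Norm h+\Norm{h'})^2,
\]
which is the well-known triangle inequality for the gauge \cite{Cygan}.

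\subsection{Lowest Terms}\label{sec:lowest}
Integer points have $u,v\in\Z[\ii]$, and the rational points are those with
$u,v\in\Q(\ii)$. A rational point can thus be written as $c=(r/q,p/q)$, where
$q,r,p\in\Z[\ii]$ have no common prime factor. By unique factorization, this
triple is unique up to a common unit. We say that $c=(q:r:p)$ is in
\emph{lowest terms}, and call $q$ the \emph{denominator} of $c$.

We adjoin one more point $\infty$, with lowest terms $(0:0:1)$ up to a unit, and
let $\widehat\Heis(\Q)=\Heis(\Q)\cup\{\infty\}$. By convention, translations fix
$\infty$, and $\iota$ exchanges it with $0=(1:0:0)$.

\begin{lemma}\label{lemma:lowest}
Let $c=(q:r:p)\in\widehat\Heis(\Q)$ be in lowest terms, and let
$\gamma\in\Heis(\Z)$ have Siegel coordinates $(\alpha,\beta)$. Then $\iota c$
and $\gamma c$ lie in $\widehat\Heis(\Q)$, and in lowest terms
\[
\iota c=(p:-r:q),\qquad \gamma c=(q:r+\alpha q:p+\overline\alpha r+\beta q).
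\]
\end{lemma}

\begin{proof}
The formulas restate \eqref{eq:siegel} and the convention for $\infty$. The
three triples have the same common divisors.
\end{proof}

\subsection{Approximation Error}

\begin{defi}
For $h=(u,v)\in\Heis$ and $c=(q:r:p)\in\widehat\Heis(\Q)$ in lowest terms, let
\[
E(h,c)=\norm{q\overline v-r\overline u+p}.
\]
\end{defi}

If $c\neq\infty$, then the second coordinate of $h^{-1}c$ is
$\overline v-\overline ur/q+p/q$. Therefore
\begin{equation}\label{eq:values}
E(h,c)=\norm q\,d(h,c)^2\quad(c\neq\infty),\qquad E(h,\infty)=1.
\end{equation}

\begin{lemma}\label{lemma:error}
For all $h\in\Heis$, $c\in\widehat\Heis(\Q)$, and $\gamma\in\Heis(\Z)$, we have
\[
E(h,\gamma c)=E(\gamma^{-1}h,c)\qquad\text{and, if $h\neq0$,}\qquad
E(h,\iota c)=\Norm h^2E(\iota h,c).
\]
\end{lemma}

\begin{proof}
Translation by $\gamma$ preserves distances, denominators, and $\infty$, so the
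first identity follows from \eqref{eq:values}. For the second, Lemma
\ref{lemma:lowest} and \eqref{eq:siegel} give
\[
E(h,\iota c)=\norm{p\overline v+r\overline u+q}
=\norm v\,\norm{q/\overline v+r\overline u/\overline v+p}
=\Norm h^2E(\iota h,c).\qedhere
\]
\end{proof}

\section{Heisenberg Continued Fractions}\label{sec:cf}

We will use only the following property of the digits.

\begin{defi}
A finite or infinite sequence $\{\gamma_i\}_{i\geq0}$ in $\Heis(\Z)$ is an
\emph{expansion} of $h\in\Heis$ if the iterates \eqref{eq:iterates} lie in
$B_1$, and $h_i=0$ exactly when $\gamma_i$ is the last term.
\end{defi}

For any fundamental domain $K\subset B_1$, the sequence $CF(h)$ is an expansion
of $h$.

\subsection{Representation Theorem}
We begin with part (3) of Theorem \ref{thm:main}.

\begin{thm}\label{thm:conv}
Let $\{\gamma_i\}$ be an expansion of $h$. Then every approximant $c_n$ exists,
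its denominator $q_n$ satisfies
\begin{equation}\label{eq:distance}
d(h,c_n)=\frac{\Norm{h_0}\cdots\Norm{h_n}}{\norm{q_n}^{1/2}},
\end{equation}
and $\Frac\{\gamma_i\}=h$.
\end{thm}

\begin{proof}
Evaluate $c_n=\gamma_0\iota\gamma_1\cdots\iota\gamma_n0$ in
$\widehat\Heis(\Q)$, where every step is defined. Removing one letter at a time
by Lemma \ref{lemma:error}, we obtain
\begin{equation}\label{eq:product}
\begin{aligned}
E(h,c_n)&=E(h_0,\iota\gamma_1\cdots\iota\gamma_n0)
=\Norm{h_0}^2E(h_1,\iota\gamma_2\cdots\iota\gamma_n0)=\cdots\\
&=\Norm{h_0}^2\cdots\Norm{h_{n-1}}^2E(h_n,0)
=\Norm{h_0}^2\cdots\Norm{h_n}^2.
\end{aligned}
\end{equation}
This gives the analog of \eqref{eq:classical},
\begin{equation}\label{eq:chain}
1=E(h,\infty)>E(h,c_0)>E(h,c_1)>\cdots.
\end{equation}
Hence \emph{the points $\infty,c_0,c_1,\ldots$ are distinct}.

In particular, $c_n\neq\infty$. The same holds for each intermediate value
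$\gamma_j\iota\cdots\iota\gamma_n$, because $\{\gamma_i\}_{i\geq j}$ is an
expansion of $\gamma_jh_j$. So $\iota$ was never applied to $0$, and $c_n$
exists. Now \eqref{eq:values} turns \eqref{eq:product} into \eqref{eq:distance}.

If the expansion ends with $\gamma_n$, then $h_n=0$ and $c_n=h$. Otherwise, the
$c_n$ are infinitely many distinct rational points within distance $1$ of $h$.
Their Siegel coordinates are bounded, so each denominator occurs only finitely
often. Thus $\norm{q_n}\to\infty$, and
$d(h,c_n)\leq\norm{q_n}^{-1/2}\to0$.
\end{proof}

\begin{remark}
When the iterates lie in a ball of radius less than $1$, as they do in
\cite{LV}, convergence is immediate from \eqref{eq:distance} and the final
counting step can be skipped.
\end{remark}

\subsection{Rational Points}
The chain \eqref{eq:chain} also gives part (2).

\begin{thm}\label{thm:rational}
The value of a finite continued fraction is rational. Conversely, every
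expansion of a rational point $h$ is finite, with value $h$.
\end{thm}

\begin{proof}
The first claim follows from Lemma \ref{lemma:lowest}. If $h=(u,v)$ has
denominator $q$, then $\overline{qu}$ and $\overline{qv}$ are Gaussian integers,
so $\norm qE(h,c_n)$ is the modulus of a Gaussian integer. By \eqref{eq:chain},
the numbers $\norm q^2E(h,c_n)^2$ form a strictly decreasing sequence of
non-negative integers, which must be finite. The value is $h$ by Theorem
\ref{thm:conv}.
\end{proof}

\subsection{Pringsheim-Type Theorem}
To show that a given continued fraction converges, it is now enough to find a
point of which it is an expansion. Part (1) consists of the cases $\rho=1$ and
$\rho=1/2$ of the following statement.

\begin{thm}\label{thm:Pringsheim}
Let $0<\rho\leq1$, and let $\{\gamma_i\}$ be a finite or infinite sequence in
$\Heis(\Z)$ with $\Norm{\gamma_i}>\rho+1/\rho$ for all $i\geq1$. Then
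$h=\Frac\{\gamma_i\}$ exists, and $CF(h)=\{\gamma_i\}$ for any fundamental
domain $K\supset B_\rho$.
\end{thm}

\begin{proof}
For $i\geq1$ and $k\in\overline B_\rho$, we have
$\Norm{\gamma_ik}\geq\Norm{\gamma_i}-\rho>1/\rho$. Thus $\iota\gamma_i$ maps
$\overline B_\rho$ continuously into $B_\rho\setminus\{0\}$, and the non-empty
compact sets
\[
C_n=\gamma_0\iota\gamma_1\cdots\iota\gamma_n\overline B_\rho
\]
are nested. Choose $h$ in their intersection. If the sequence has a last term
$\gamma_N$, choose $h=c_N$, so that $h_N=0$.

Whenever $\gamma_i$ is not the last term, $h\in C_{i+1}$ gives
$h_i\in\iota\gamma_{i+1}\overline B_\rho\subset B_\rho\setminus\{0\}$. So
$\{\gamma_i\}$ is an expansion of $h$, and $\Frac\{\gamma_i\}=h$ by Theorem
\ref{thm:conv}. If $K\supset B_\rho$, then every $h_i$ lies in $K$, which by
Definition \ref{defi:CF} means that $CF(h)=\{\gamma_i\}$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. The remaining remarks
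compare our conventions with those of \cite{LV}.

\begin{remark}
In \cite{LV}, the triple $(q_n,r_n,p_n)$ representing $\gamma_0^{-1}c_n$ is
defined as a column of a matrix over $\Z[\ii]$ of determinant $\pm1$. Such a
column is in lowest terms. By Lemma \ref{lemma:lowest}, $\norm{q_n}$ therefore
has the same meaning there as here.
\end{remark}

\begin{remark}
The two standard fundamental domains are the cube $K_C=[-1/2,1/2)^3$, in the
coordinates $(\Re z,\Im z,t)$, and the Dirichlet domain $K_D$, which consists of
one point of least gauge from each coset $\Heis(\Z)h$. By minimality,
$\rad(K_D)\leq\rad(K_C)=2^{-1/4}$. The cube clearly contains $B_{1/2}$. So does
$K_D$, since $\Norm{\gamma h}\geq1-\Norm h>\Norm h$ for $h\in B_{1/2}$ and
non-zero $\gamma\in\Heis(\Z)$. Hence all of Theorem \ref{thm:main} applies to
both domains.
\end{remark}

\begin{remark}
Recovering the digits in part (1) requires some condition on $K$ beyond
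$\rad(K)<1$. In the coordinates $(z,t)$, the fundamental domain
$[-1/4,3/4)\times[-1/2,1/2)^2$ has radius $(233/256)^{1/4}<1$, but it omits
$\iota(3,0)=(-1/3,0)$. For this domain, $\{\gamma_0,(3,0)\}$ is not the digit
sequence of its value.
\end{remark}

\end{document}
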